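# A short proof of differentiability for the stationary linearized Boltzmann equation with diffuse reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hsia and Kawagoe proved that bounded solutions of the stationary linearized Boltzmann equation with diffuse reflection, in a $C^2$ convex domain of positive curvature, have first derivatives of size $O(d^{-4/3-\varepsilon})$, where $d$ is the distance to the boundary. We give a short proof under the same hypotheses and obtain $O(d^{-1})$. The proof sums one Neumann series for the collision term $Kf$.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded convex domain with $C^2$ boundary of positive Gaussian curvature. Let $n$ be the outer unit normal, $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $M(v)=\pi^{-3/2}e^{-|v|^2}$. Let $L=-\nu+K$ be the collision operator linearized at $M$, for a nonzero cross section
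$$B=|v-v_*|^\gamma\beta(\theta),\qquad 0\le\gamma\le1,\qquad 0\le\beta(\theta)\le C\sin\theta\cos\theta .$$
We study $v\cdot\nabla_xf=Lf$ with the diffuse reflection condition
$$f(x,v)=\big(Pf(x)+T(x)(|v|^2-2)\big)M^{1/2}\qquad(x\in\partial\Omega,\ n(x)\cdot v<0),$$
where
$$Pf(x)=\int a_x(v)f(x,v)\,dv,\qquad a_x(v)=2\sqrt\pi\,(n(x)\cdot v)_+M^{1/2}(v).$$

Let $D$ be the set of $(x,v)$ with $v\ne0$ and either $x\in\Omega$, or $x\in\partial\Omega$ and $n(x)\cdot v>0$. On $D$, define $\tau>0$ by $p:=x-\tau v\in\partial\Omega$, and put $\alpha=|n(p)\cdot v|$. For $\lambda\ge0$ set
$$J\phi=\phi(p)M^{1/2}e^{-\nu\tau},\qquad \tilde J\phi=(|v|^2-2)J\phi,\qquad S_\lambda g=\int_0^\tau e^{-(\nu+\lambda)s}g(x-sv,v)\,ds .$$
As in [4], a *bounded solution* is an $f\in L^\infty(\Omega\times\mathbb R^3)$ satisfying
$$f=J\psi+\tilde JT+S_0Kf,\qquad \psi=Pf \tag{1}$$
almost everywhere. The outgoing boundary values in $Pf$ are given by the first formula. They are limits along chords, so they too are bounded almost everywhere by $\|f\|_\infty$.

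**Theorem.** *Let $T$ be differentiable on $\partial\Omega$ with bounded gradient, and let $f$ be a bounded solution. After modification on a null set, $f$ is differentiable at every point of $\Omega\times\mathbb R^3$, and*
$$|\nabla_xf(x,v)|+|\nabla_vf(x,v)|\le \frac{C\Lambda}{d(x)},\qquad \Lambda=\|f\|_\infty+\|T\|_\infty+\|\nabla T\|_\infty ,$$
*where $C$ depends only on $\Omega$ and $B$.*

### Previous results

Chen, Hsia and Kawagoe [4, Theorem 1.1] proved the bound $C(1+d^{-1})^{4/3+\varepsilon}$ under these hypotheses. They iterate (1), prove Hölder estimates in the interior and up to the boundary, and use these to differentiate two singular integrals. This is the only proof I know in this generality.

H. Chen and Kim [2] proved weighted $C^1$ and $C^{1,\beta}$ estimates for the nonlinear problem. They assume hard spheres, a $C^3$ boundary and a nearly constant wall temperature of class at least $C^1$, and their bound for $\nabla_vf$ degenerates at $v=0$. Their proof differentiates along stochastic cycles and closes with a nonlocal-to-local estimate.

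For prescribed inflow and $\beta=c\sin\theta\cos\theta$, the bound $|\nabla f|\le C(1+|v|)/\alpha$ is proved on $C^2$ domains in [5], again by iteration and bootstrapping. A direct Neumann series is used in [6] for inflow data, but it requires a small domain.

### What is new

We split $S_0=S_\lambda+(S_0-S_\lambda)$. The second part carries the factor $1-e^{-\lambda s}\le\lambda s$. This cancels the singularity $1/s$ that arises in differentiating a velocity average, so this part is smoothing. The first part is small when $\lambda$ is large. As a result, $g=Kf$ solves one equation $g=Ag+h$, where $h$ is differentiable and $A$ contracts both the supremum norm and a weighted gradient norm.

This leads from boundedness to differentiability in one step, in domains of any size. No Hölder estimates, principal values or stochastic cycles are needed. The smallness comes from the integral $\int_0^\infty e^{-\lambda s}s^{-1/2}ds$. The exponent also improves from $4/3+\varepsilon$ to $1$.

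Several ingredients are known, and we prove them in the form needed. Trading $x$-derivatives for $v$-derivatives is the idea of the mixture lemma of Liu and Yu [9]. Separate treatment of short and long flight times is used in [2]. The weights $d^{1/2}$ and $\alpha/(1+|v|)$ appear in [5]. Lemma 1 is a form of the velocity lemma (see [8]), and Lemma 3(a) follows the change of variables in [4, §4].

## 2. Preliminaries

Constants in $\lesssim$ and $\asymp$ depend only on $\Omega$ and $B$, never on $\lambda$.

### The collision operator

We use only the following standard facts [1, 3, 7]. The function $\nu$ is radial and $C^1$, with $\nu\ge\nu_0>0$ and $|\nabla\nu|\lesssim1$. The kernel $k(v,u)$ of $K$ is symmetric and $C^1$ off the diagonal. With $r=|v-u|$ and $E=\exp\big(-cr^2-c(|v|^2-|u|^2)^2/r^2\big)$, for all small $c>0$,
$$|k|\lesssim \frac Er,\qquad |\nabla_vk|\lesssim(1+|v|)\frac E{r^2},\qquad \int \frac E{r^2}\,du\le\frac{C_c}{1+|v|}. \tag{2}$$
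The appendix recalls why the pointwise bounds need no smoothness of $\beta$. By symmetry and the inequalities $1+|u|\le(1+|v|)(1+r)$ and $2/(r|u|)\le r^{-2}+|u|^{-2}$, they give
$$\|k(v,\cdot)\|_{W^{1,1}}+\int|\nabla_vk(v,u)|\,du+\int\frac{|k(v,u)|}{|u|}\,du\lesssim1. \tag{3}$$

### Calculus

We use three standard rules.

**(C1)** An integral $\int h(x,t)\,dt$ may be differentiated under the integral sign at $x_0$ if almost every $h(\cdot,t)$ is differentiable at $x_0$ and is Lipschitz on a fixed neighbourhood of $x_0$, with constant integrable in $t$. This is dominated convergence.

**(C2)** A function of two variables is differentiable if it is differentiable in the first and has a jointly continuous derivative in the second.

**(C3)** On a compact $N$-manifold, let $\kappa(x,y)$ be $C^1$ off the diagonal, with $|\kappa|\lesssim|x-y|^{2-N}$ and $|\nabla_x\kappa|\lesssim|x-y|^{1-N}$. Then $x\mapsto\kappa(x,\cdot)$ is a $C^1$ map into $L^1$. Indeed, smoothly cutting out $|x-y|<\varepsilon$ changes $\kappa$ and $\nabla_x\kappa$ by $O(\varepsilon)$ in $L^1_y$.

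By the Gaussian decay in (2), the argument for (C3) also applies to $k$, locally in $v$. So for bounded $F$, the function $KF$ is $C^1$ in $v$, and
$$|KF|+|\nabla_vKF|\lesssim\|F\|_\infty. \tag{4}$$

### Geometry

**Lemma 1.** *Let $y,y'\in\partial\Omega$ be the ends of a chord of length $\ell$ and unit direction $\omega$. Then*
$$d(z)\asymp|z-y|\,|z-y'|\ \text{ for } z \text{ on the chord},\qquad |n(y)\cdot\omega|\asymp\ell\asymp|n(y')\cdot\omega| .$$

*Proof.* Assume $0\in\Omega$ and let $\mu(x)=\inf\{t>0:x\in t\Omega\}$. This function is convex, $1$-homogeneous and $C^2$ off the origin, and
$$\nabla^2(\mu^2)=2\nabla\mu\otimes\nabla\mu+2\mu\nabla^2\mu .$$
Both terms are nonnegative. On $\partial\Omega$ the first is positive on nontangent vectors. The second is positive on nonzero tangent vectors, by the curvature assumption. By homogeneity, the $C^{1,1}$ function $\rho=1-\mu^2$ therefore satisfies $-\nabla^2\rho\asymp I$ off the origin. Also $\rho\asymp d$ in $\Omega$, and on $\partial\Omega$ the vector $\nabla\rho$ is normal, of length $\asymp1$.

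Parametrize the chord by arc length $t\in[0,\ell]$. Then $\rho$ vanishes at both ends and $-\rho''\asymp1$. Hence $\rho\asymp t(\ell-t)$, and $|\rho'|\asymp\ell$ at both ends. ∎

For $(x,v)\in D$, apply the lemma to the chord through $x$ in direction $v$. It gives $\alpha\asymp\ell|v|$ and $d(x)\lesssim\ell^2$. For $0<s<\tau$, the distances from $x-sv$ to the two ends are at least $|v|\min(s,\tau-s)$, and one of them is at least $\ell/2$. Therefore
$$\alpha\gtrsim|v|\,d(x)^{1/2},\qquad d(x-sv)\gtrsim\alpha\min(s,\tau-s),\qquad n(x)\cdot v\asymp\alpha\ \text{ if }x\in\partial\Omega. \tag{5}$$

By the implicit function theorem, $\tau$ is $C^1$ on $D$, with $\nabla_x\tau=n(p)/(n(p)\cdot v)$ and $\nabla_v\tau=-\tau\nabla_x\tau$. Since $\alpha\le|v|$,
$$|\nabla_x\tau|=\frac1\alpha,\qquad|\nabla_{x,v}\tau|\le\frac{1+\tau}\alpha,\qquad|\nabla_{x,v}p|\lesssim\frac{(1+\tau)|v|}\alpha. \tag{6}$$

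## 3. Bounds in three spaces

We use three spaces of bounded Borel functions that are everywhere differentiable in $x$. Each is defined by finiteness of a seminorm:

| Space | Functions on | Seminorm |
|---|---|---|
| $X$ | $\Omega\times\mathbb R^3$ | $[g]_X=\sup d^{1/2}\lvert\nabla_xg\rvert$ |
| $Y$ | $\partial\Omega$ | $[\phi]_Y=\sup\lvert\nabla\phi\rvert$ |
| $Z$ | $D$ | $[F]_Z=\sup\frac{\alpha}{1+\lvert v\rvert}\lvert\nabla_xF\rvert$ |

The norm is the supremum norm plus the seminorm. At boundary points of $D$, derivatives are taken within $\overline\Omega$. The space $X$ is complete, because locally uniform convergence of functions and their derivatives preserves differentiability.

**Lemma 2.** *(a) The operators $J,\tilde J:Y\to Z$, $\ K:Z\to X$ and $P:Z\to Y$ are bounded. They are also bounded on bounded Borel functions with the supremum norm.*

*(b) For $\lambda\ge0$, and for $g$ bounded or in $X$ respectively,*
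$$\|S_\lambda g\|_\infty\le\frac{\|g\|_\infty}{\nu_0+\lambda},\qquad \|S_\lambda g\|_Z\lesssim\|g\|_\infty+\frac{[g]_X}{\sqrt{\nu_0+\lambda}} .$$

*Proof.* The supremum bounds are immediate.

(a) The factor $M^{1/2}$ absorbs powers of $|v|$, so the chain rule and (6) give
$$|\nabla_{x,v}J\phi|+|\nabla_{x,v}\tilde J\phi|\lesssim\|\phi\|_Y\,\frac{(1+\tau)e^{-\nu_0\tau}}{\alpha}. \tag{7}$$
This proves the claim for $J$ and $\tilde J$.

Let $F\in Z$. By (5), $|\nabla_xF(x,u)|\lesssim[F]_Z(1+|u|^{-1})\,d(x)^{-1/2}$. The claim for $K$ follows from (3) and (C1).

For fixed $v$, consider $x\mapsto(n(x)\cdot v)_+F(x,v)$ on $\partial\Omega$, taken to be zero where $n\cdot v\le0$. It is continuous. Where $n\cdot v>0$, its gradient is $\lesssim(1+|v|)\|F\|_Z$, because $n\cdot v\asymp\alpha$. It is thus Lipschitz with a constant of that size. At a given $x$ it is differentiable for every $v$ outside the plane $n(x)\cdot v=0$. The claim for $P$ follows from (C1).

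(b) Put $H(s)=e^{-(\nu+\lambda)s}g(x-sv,v)$. We claim that Leibniz's rule holds, with $\nabla=\nabla_x$:
$$\nabla S_\lambda g=H(\tau-)\,\nabla\tau+\int_0^\tau\nabla H(s)\,ds. \tag{8}$$
To justify it, write $S_\lambda g=\int_0^1\tau H(t\tau)\,dt$. By (5), the gradient of the integrand is $O(\min(t,1-t)^{-1/2})$, locally uniformly on $D$, so (C1) applies. The terms containing $\nabla\tau$ add up to $\partial_t\big(tH(t\tau)\big)\nabla\tau$, whose integral is $H(\tau-)\nabla\tau$.

Now (5), (6) and (8) give
$$|\nabla_xS_\lambda g|\lesssim\frac{\|g\|_\infty}\alpha+\frac{[g]_X}{\sqrt\alpha}\int_0^\tau\frac{e^{-(\nu_0+\lambda)s}}{\sqrt{\min(s,\tau-s)}}\,ds .$$
The second half of the interval contributes no more than the first, so the integral is at most $2\sqrt{\pi/(\nu_0+\lambda)}$. Finally, $\sqrt\alpha\le1+|v|$. ∎

## 4. The smoothing terms

**Lemma 3.** *(a) For bounded Borel $\phi$ on $\partial\Omega$, we have $\|PJ\phi\|_Y+\|P\tilde J\phi\|_Y\lesssim\|\phi\|_\infty$.*

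*(b) Let $\lambda\ge1$ and $R=S_0-S_\lambda$. Let $g$ be Borel on $\Omega\times\mathbb R^3$ and $C^1$ in $v$, with $|g|+|\nabla_vg|\le1$. Then $\|KRg\|_X+\|PRg\|_Y\lesssim\lambda$.*

*Proof.* (a) Write $v=t\omega$, with $\omega=(x-y)/r$, $y\in\partial\Omega$ and $r=|x-y|$. The solid angle is $d\omega=r^{-3}\,n(y)\cdot(y-x)\,d\sigma(y)$. Hence $PJ\phi(x)=\int_{\partial\Omega}\kappa(x,y)\phi(y)\,d\sigma(y)$, where
$$\kappa=\frac{b(r)}{r^4}\,[n(x)\cdot(x-y)]\,[n(y)\cdot(y-x)],\qquad b(r)=2\sqrt\pi\int_0^\infty t^3M(t)e^{-r\nu(t)/t}\,dt .$$
Both $b$ and $b'$ are bounded. Both brackets are $O(r^2)$ by Lemma 1. Their derivatives along a unit tangent vector $e$ at $x$ are
$$\partial_en(x)\cdot(x-y)\qquad\text{and}\qquad(n(x)-n(y))\cdot e,$$
which are $O(r)$. Thus $|\kappa|\lesssim1$ and $|\nabla_x\kappa|\lesssim r^{-1}$, and (C3) applies with $N=2$. For $\tilde J$, insert the factor $t^2-2$ in $b$.

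(b) Extend $g$ by zero for $x\notin\Omega$. For $a\in L^1(\mathbb R^3)$ and $x\in\mathbb R^3$, put
$$\Phi_a(x)=\int_0^\infty(1-e^{-\lambda s})\,I_s(x)\,ds,\qquad I_s(x)=\int Q_s(x-sv,v)\,dv,$$
where $Q_s(y,v)=a(v)e^{-\nu(v)s}g(y,v)$. Then $|\Phi_a|\lesssim\|a\|_{L^1}$. By convexity, a ray that leaves $\Omega$ does not return, so
$$KRg(x,v)=\Phi_{k(v,\cdot)}(x),\qquad PRg(x)=\Phi_{a_x}(x).$$

First let $a\in C_c^\infty$. Substituting $y=x-sv$ gives
$$I_s(x)=s^{-3}\int_\Omega Q_s\Big(y,\frac{x-y}s\Big)dy .$$
Here $x$ occurs only in the velocity argument, so $I_s$ is $C^1$. Differentiating and substituting back,
$$|\nabla I_s(x)|=\frac1s\Big|\int(\nabla_vQ_s)(x-sv,v)\,dv\Big|\lesssim\frac{1+s}{s}\,e^{-\nu_0s}\|a\|_{W^{1,1}} .$$
Since $1-e^{-\lambda s}\le\lambda s$, we obtain
$$\Phi_a\in C^1(\mathbb R^3),\qquad|\nabla\Phi_a|\lesssim\lambda\|a\|_{W^{1,1}}. \tag{9}$$
By density, (9) holds for all $a\in W^{1,1}$, and $\Phi_a$ is continuous for all $a\in L^1$.

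The bound for $KRg$ now follows from (3) and (9). For $PRg$, note that $y\mapsto a_y$ is bounded in $W^{1,1}$ and, by dominated convergence, is a $C^1$ map from $\partial\Omega$ into $L^1$. So $\Phi_{a_y}(x)$ has $x$-gradient $O(\lambda)$, and its $y$-gradient $\Phi_{\nabla_ya_y}(x)$ is bounded and jointly continuous. Apply (C2) and set $y=x$. ∎

## 5. Proof of the theorem

By linearity, assume $\Lambda=1$.

**Step 0: null sets.** Choose bounded Borel representatives of $f$ and $\psi$, and define $F=J\psi+\tilde JT+S_0Kf$ on all of $D$. Then $PF(y)=\psi(y)$ and $KF(y,\cdot)=Kf(y,\cdot)$, except for $y$ in null subsets of $\partial\Omega$ and $\Omega$. From *every* $x\in\overline\Omega$, almost every ray ends outside the first null set and spends zero time in the second.

So, for every $x$, the function $JPF+\tilde JT+S_0KF$ equals $F$ for almost every $v$. It therefore has the same images as $F$ under $P$ and $K$. Replacing $f$ by this function, we may assume that (1) holds everywhere on $D$, with $\sup|f|\lesssim1$.

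**Step 1: $Kf\in X$ and $\psi\in Y$.** Put $g=Kf$. For $\lambda\ge1$, equation (1) reads
$$f=J\psi+\tilde JT+S_\lambda g+Rg .$$
Applying $P$ gives
$$\psi=PS_\lambda g+\phi,\qquad\phi:=PJ\psi+P\tilde JT+PRg. \tag{10}$$
Applying $K$ instead, and inserting (10), gives
$$g=Ag+h,\qquad A:=K(I+JP)S_\lambda,\qquad h:=KJ\phi+K\tilde JT+KRg .$$
By (4) and Lemma 3, $\|\phi\|_Y\lesssim\lambda$. By Lemmas 2(a) and 3(b), $\|h\|_X\lesssim\lambda$.

Give $X$ the equivalent norm $\|G\|_\lambda=\|G\|_\infty+\lambda^{-1/2}[G]_X$. Lemma 2 gives
$$\|AG\|_\infty\lesssim\lambda^{-1}\|G\|_\infty\quad(G\text{ bounded}),\qquad[AG]_X\lesssim\|G\|_\lambda\quad(G\in X).$$
Hence $\|AG\|_\lambda\lesssim\lambda^{-1/2}\|G\|_\lambda$. Fix $\lambda$, depending only on $\Omega$ and $B$, so large that $A$ has norm at most $1/2$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_\lambda$. In the identity
$$g=\sum_{j<m}A^jh+A^mg,$$
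the sum converges in $X$ as $m\to\infty$, and the last term tends to zero uniformly. Thus $g\in X$ and $\|g\|_X\lesssim1$. By (10) and Lemma 2, $\|\psi\|_Y\lesssim1$.

**Step 2: the estimate for $v\ne0$.** By (1) and Lemma 2, $f\in Z$, so $f$ is continuous in $x$. Since $v\mapsto\nabla_vk(v,\cdot)$ is continuous into $L^1$, the function $\nabla_vg=\int\nabla_vk(v,u)f(x,u)\,du$ is jointly continuous. By (C2), $g$ is differentiable in $(x,v)$, and $|\nabla_{x,v}g|\lesssim d^{-1/2}$.

The proof of (8) therefore applies with $\lambda=0$ and $\nabla=\nabla_{x,v}$. Together with (6) and (7), it shows that $f$ is differentiable and
$$|\nabla_{x,v}f|\lesssim\frac{(1+\tau)e^{-\nu_0\tau}}\alpha+\int_0^\tau\frac{(1+s)e^{-\nu_0s}}{d(x-sv)^{1/2}}\,ds .$$

The tangent plane at $p$ does not meet $\Omega$, so $d(x)\le n(p)\cdot(p-x)=\tau\alpha$. The first term is thus $\lesssim1/d(x)$.

The function $d$ is concave on $\overline\Omega$, so $d(x-sv)\ge(1-s/\tau)\,d(x)$. Splitting the integral at $\tau/2$ bounds the second term by a constant times
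$$d(x)^{-1/2}\big(1+\tau(1+\tau)e^{-\nu_0\tau/2}\big)\lesssim d(x)^{-1/2}\lesssim d(x)^{-1}.$$

**Step 3: $v=0$.** Set $f(x,0)=g(x,0)/\nu(0)$. Fix $x_0\in\Omega$, and take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $x_0$. By (C1),
$$f_1(x,v)=\int_0^\infty e^{-\nu(v)s}(\chi g)(x-sv,v)\,ds$$
is differentiable, and $|\nabla_{x,v}f_1(x_0,0)|\lesssim d(x_0)^{-1/2}$. For $x$ near $x_0$, a ray needs time at least $c/|v|$ to leave $\{\chi=1\}$. So $f-f_1=O(e^{-c\nu_0/|v|})$, and $f=f_1$ at $v=0$. Hence $f$ is differentiable at $(x_0,0)$, with the same gradient as $f_1$. ∎

## Appendix: the pointwise bounds in (2)

Put $m=(u+v)/2$ and $\Pi=(u-v)^\perp$. Grad's formula [7] is $k=k_2-k_1$, where
$$k_1=c_1r^\gamma e^{-r^2/4-|m|^2},\qquad k_2=c_2\,r^{\gamma-2}\int_\Pi e^{-r^2/4-|m+w|^2}\,q(|w|/r)\,dw,$$
$$q(\tan\theta)=\frac{\beta(\theta)+\beta(\pi/2-\theta)}{\sin\theta\,\cos^\gamma\theta},\qquad\text{so that}\quad 0\le q(t)\lesssim t^{\gamma-1}.$$
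The component of $m$ normal to $\Pi$ has length $\big||u|^2-|v|^2\big|/(2r)$. The integral of $|w|^{\gamma-1}$ against a translate of a fixed planar Gaussian is bounded uniformly in the translation. This gives $k_2\lesssim E/r$.

To differentiate, substitute $w=rO\xi$, where $O:\mathbb R^2\to\Pi$ is an isometry depending smoothly on $(u-v)/r$ in each of finitely many charts of the sphere. Then $q$ appears only as $q(|\xi|)$, so $k_2$ is $C^1$ off the diagonal. A $v$-derivative multiplies the integrand by a factor of size at most a constant times
$$r^{-1}+r+|m+w|\,(1+|w|/r)\lesssim\frac{1+|v|}r\,(1+r+|m+w|)^2 .$$
The Gaussian absorbs the last factor, so $|\nabla_vk_2|\lesssim(1+|v|)E/r^2$. Both bounds for $k_1$ follow by direct computation.
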